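\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\delta}
\numberwithin{equation}{section}

\title{Long time behaviour and finite-dimensional turnpikes\\ in non-monotone mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order mean field game systems on the torus $\T$ in a long horizon $(0,T)$. The coupling may have both a local and a nonlocal part, and we make no monotonicity, smallness or variational assumption. When the Hamiltonian is quadratic and $d\le3$, or when the Hamiltonian is arbitrary and $d=1$, we prove that the exponential turnpike property holds with the stationary state replaced by an ordinary differential equation. All solutions obeying given bounds follow trajectories of one Lipschitz vector field in $\R^n$, up to an error $C(e^{-\nu t}+e^{-\nu(T-t)})$, where the rate $\nu$ can be prescribed. In infinite horizon, the optimal strategy is a stationary feedback of the distribution and of finitely many scalar variables.

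Both restrictions on the dimension are sharp. For the quadratic Hamiltonian in every dimension $d\ge4$, and for a uniformly convex Hamiltonian in every dimension $d\ge2$, we construct a smoothing coupling for which the set of long time limits is infinite-dimensional.
\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria among a continuum of identical agents. In the basic model an equilibrium is a solution of the forward-backward system
\begin{equation}\label{mfg}
\begin{cases}
-u_t-\kappa\Delta u+H(x,Du)=F(x,m(t)), & t\in(0,T),\\
m_t-\kappa\Delta m-\dive(m\,H_p(x,Du))=0, & t\in(0,T),
\end{cases}
\end{equation}
with an initial condition for $m$ and a terminal condition for $u$. Here $\kappa>0$ and $x\in\T=\R^d/\Z^d$. Each agent controls the drift of a diffusion and pays a running cost $F$ which depends on the density $m$ of the population. The function $u$ is the value of this control problem, and the second equation says that $m$ is the law of the optimally controlled state.

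A central question is what equilibria look like when $T$ is large. If $F$ is monotone in $m$, the answer is the \emph{exponential turnpike property}: there is a stationary solution $(\bar u,\bar m)$ such that
\begin{equation}\label{classical}
\|m(t)-\bar m\|_\infty+\|Du(t)-D\bar u\|_\infty\le C\,(e^{-\nu t}+e^{-\nu(T-t)}),\qquad 1\le t\le T-1.
\end{equation}
Estimates of this type were obtained, under various assumptions, in \cite{CLLP1,CLLP2,Po,CaPo}. Cirant and Porretta \cite{CiPo}, whose work is our starting point, proved \eqref{classical} for all solutions with given bounds on $m$ and $Du$, provided that $F(x,m)+\gamma m$ is nondecreasing for a sufficiently small $\gamma$. Global turnpike theorems are now also known for small interactions \cite{CCDE} and for displacement monotone games \cite{CiMe}.

For strongly non-monotone couplings \eqref{classical} is false. There may be several stationary states, and there may be time-periodic solutions \cite{Ci,CiNu}. Even the minimizers of a potential game can stay away from the stationary states \cite{Ma,CaMa}. The positive results in this regime need further structure, or are local. H\"ofer \cite{Ho} shows that limit points are stationary in discounted potential games. Cirant and De Bernardi \cite{CiDB} prove a turnpike estimate near a stable stationary state. Karuturi \cite{Ka} studies, by a center manifold reduction, the first loss of stability of the uniform state. To our knowledge, no general statement has been available to take the place of \eqref{classical}. Since the Cauchy problem for \eqref{mfg} is ill-posed, it is not even clear whether the long time behaviour involves finitely or infinitely many degrees of freedom.

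This paper gives such a statement and determines the space dimensions in which it holds. As in \cite{CiPo}, we consider all solutions with $m\le\M$ and $|Du|\le\U$, for arbitrary fixed $\M,\U$. The coupling is the sum of any smooth local term and any smoothing nonlocal term. We treat two cases:
\begin{itemize}
\item[(A)] $H(x,p)=\frac12|p|^2$ and $d\le3$;
\item[(B)] $H$ is any smooth function and $d=1$.
\end{itemize}
We write $\tilde u=u-\int_\T u$. The results are the following.

\begin{itemize}
\item In Section 3 we prove that, in cases (A) and (B), for every $\nu>0$ there are a Lipschitz vector field $X$ in some $\R^n$ and a Lipschitz map $\Phi$, both independent of $T$, such that every solution satisfies
$$
\|(\tilde u(t),m(t))-\Phi(z(t))\|_{C^k}\le C_k\,(e^{-\nu t}+e^{-\nu(T-t)}),\qquad 1\le t\le T-1,
$$
for some exact solution of $\dot z=X(z)$. See Theorem \ref{main}. Estimate \eqref{classical} corresponds to a constant $\Phi$. It follows that the \emph{turnpike set}, made of all limits of $(\tilde u(t),m(t))$ as $t\to\infty$ and $T-t\to\infty$, has finite dimension and carries a flow of finite entropy. See Corollary \ref{cor}.

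\item In Section 4 we turn to the infinite horizon problem. It is observed in \cite{CiPo} that without monotonicity $u$ cannot in general be written as a feedback of $m$. We show that only finitely many variables are missing: $\tilde u(t)$ is a fixed Lipschitz function of $m(t)$ and of finitely many of its own Fourier coefficients, and these data determine the whole future of the equilibrium. See Theorem \ref{feedback}.

\item In Section 5 we show that (A) and (B) are optimal with respect to $d$. If $H=\frac12|p|^2$ and $d\ge4$, or if $H=\frac12|p|^2+\sin(2\pi x_1)\,p_2$ and $d\ge2$, there is a smoothing coupling whose turnpike set contains balls of every dimension. See Theorem \ref{counter}.
\end{itemize}

The positive results belong to the circle of ideas of inertial manifolds \cite{FST}, which Mielke \cite{Mi} extended to an ill-posed elliptic problem in a strip. From this theory we take the fixed point argument in weighted $L^2$ spaces \cite{Mik} and the spatial averaging principle of Mallet-Paret and Sell \cite{MPS}. In case (B) we remove the drift by a nonlocal change of unknown, following Kostianko and Zelik \cite{KZ}; see also \cite{Vu,Ku} on one-dimensional parabolic equations. In case (A) we use the Hopf--Cole transform, see e.g.\ \cite{Gu}.

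Spatial averaging and the removal of a periodic drift are essentially scalar techniques. They apply to the system \eqref{mfg} because of its forward-backward structure. At a large exponential rate only one of the two equations is close to resonance, so that their coupling is harmless whatever its size and sign. In case (A), moreover, the two equations have the same averaged potential, and one change of time removes it from both.

In the negative direction, it is known that normally hyperbolic inertial manifolds may fail to exist for reaction-diffusion equations in dimension four \cite{MPSS}. Mielke and Zelik \cite{MZ} constructed abstract elliptic equations with infinite-dimensional sets of bounded solutions. As in \cite{MZ,EKZ}, our examples move perturbations along a chain of modes. Here this has to be done by a coupling which is smoothing, and so has almost no effect on high frequencies. We use crossings of eigenvalues when $d\ge4$, and the quasimodes of Davies \cite{Da} for the second Hamiltonian.

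\section{Standing assumptions}

Let $\mathcal P(\T)$ be the space of probability measures on $\T$, with the Wasserstein distance $\mathbf d_1$. We assume that $H\in C^\infty(\T\times\R^d)$ and that
\begin{equation}\label{F}
F(x,m)=f(x,m(x))+K[m](x),\qquad f\in C^\infty(\T\times(0,\infty)),
\end{equation}
where $K:\mathcal P(\T)\to C^\infty(\T)$ satisfies, for every $k$,
\begin{equation}\label{K}
\|K[m^1]-K[m^2]\|_{C^k}\le C_k\,\mathbf d_1(m^1,m^2)\qquad\forall\, m^1,m^2\in\mathcal P(\T).
\end{equation}
Fix $\M,\U>0$. A classical solution of the two equations in \eqref{mfg} on an open time interval $J$ is called \emph{admissible} if
\begin{equation}\label{bounds}
\int_\T m(t)=1,\qquad 0<m\le\M,\qquad |Du|\le\U\qquad\text{in }J\times\T.
\end{equation}
No initial or terminal condition is imposed. The \emph{state} at time $t$ is $y(t)=(\tilde u(t),m(t))$. Constants may depend on $d,\kappa,H,F,\M,\U$, but never on $J$ or on the solution.

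\begin{rem}
Bounds \eqref{bounds}, independent of $T$, hold for all solutions in the usual examples. If $H=\frac12|p|^2$ and $f$ is bounded, then $e^{-u/2\kappa}$ and $me^{u/2\kappa}$ are positive solutions of heat equations with a bounded potential, and \eqref{bounds} holds in $(1,T-1)$ whatever the data. For local couplings and suitably bounded data, \eqref{bounds} is proved in \cite[Section 3]{CiPo} when $H_p$ is bounded, and when $H$ is quadratic and $-c\,m^\alpha\le f\le0$ with $\alpha<2/d$. No smallness of the coupling is needed for these bounds.
\end{rem}

By interior regularity (Lemma \ref{reg}) there are positive constants $c_*,c_k$ such that, whenever $(t-1,t+1)\subset J$, the state $y(t)$ belongs to
$$
\Y:=\Big\{(v,m)\in C^\infty(\T)^2:\ \int v=0,\ \int m=1,\ m\ge c_*,\ \|v\|_{C^k}+\|m\|_{C^k}\le c_k\ \ \forall k\Big\}.
$$
This set is convex and compact. We endow it with the $L^2$ distance. By interpolation,
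\begin{equation}\label{interp}
\|y^1-y^2\|_{C^k}\le C_k\|y^1-y^2\|_2^{1/2}\qquad\forall\, y^1,y^2\in\Y.
\end{equation}
The \emph{turnpike set} is
$$
\TT:=\{y(0):\ (u,m)\text{ is admissible in }\R\}\subset\Y.
$$
By Ascoli's theorem, $\TT$ is compact and coincides with the set of all limits of $y^j(t_j)$, where $y^j$ is the state of an admissible solution in $(0,T_j)$, $t_j\to\infty$ and $T_j-t_j\to\infty$.

Given two states $y^1,y^2$, we write $\de$ for the corresponding difference of any quantity, so that $\de m=m^1-m^2$. We denote by $\Pi_L$ the projection onto the Fourier modes $e^{2\pi i l\cdot x}$ with $0<|l|\le L$. We will often use Kirszbraun's theorem \cite[Chapter 1]{BL}: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant. Composing with a projection, we can keep the extension inside any closed convex set containing the original range.

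\section{The exponential turnpike estimate}

\begin{thm}\label{main}
Assume \eqref{F}, \eqref{K} and either (A) or (B), and let $\nu>0$. There exist $n\in\mathbb N$, Lipschitz maps $X:\R^n\to\R^n$ and $\Phi:\R^n\to\Y$, a closed ball $\mathcal B\subset\R^n$ and constants $C_k$ with the following properties.
\begin{itemize}
\item[(i)] For every $T\in(2,\infty]$ and every admissible solution in $(0,T)$ there is a solution of $\dot z=X(z)$ such that, for $1\le t\le T-1$ and all $k$, we have $z(t)\in\mathcal B$ and
\begin{equation}\label{turnpike}
\|y(t)-\Phi(z(t))\|_{C^k}\le C_k\,(e^{-\nu t}+e^{-\nu(T-t)}).
\end{equation}
\item[(ii)] For every admissible solution in $\R$ there is a solution $z:\R\to\mathcal B$ of $\dot z=X(z)$ such that $y(t)=\Phi(z(t))$ for all $t$.
\end{itemize}
\end{thm}

\begin{rem}
The objects $n,X,\Phi$ depend on $\nu$, on the system and on $\M,\U$. The horizon and the initial and terminal data only influence the choice of the trajectory $z$. We do not estimate $n$, and we do not claim that every trajectory of $X$ yields a solution of \eqref{mfg}.
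\end{rem}

The proof rests on a lemma about abstract forward-backward systems. Let $E$ be a real Hilbert space with norm $\|\cdot\|$, let $A\ge0$ be a self-adjoint operator with compact resolvent, and let $V$ be the domain of $A^{1/2}$. If $\Theta$ is a positive function of $A$, we set $\|v\|_\Theta^2=\langle\Theta v,v\rangle$. Given $\omega\ge1$ outside the spectrum of $A$, we define
$$
\theta=\omega^{-1/4},\qquad \Lambda=|A-\omega|,\qquad \Sigma=A+\omega,\qquad \Gamma=\min(\theta\Sigma,\Lambda/\theta).
$$
Each of $\Lambda,\Sigma,\Gamma$ defines an equivalent norm on $V$. Let $P$ be the spectral projection on $\{A<\omega\}$ and let $Q=I-P$; both act on pairs componentwise.

We say that $\rho=(\rho_1,\rho_2)\in V'\times V'$ is \emph{dominated} by $w=(\vfi,\psi)\in V\times V$ if
\begin{equation}\label{dom}
\|\rho_1\|_{1/\Lambda}^2\le\tfrac18\big(\|\vfi\|_\Lambda^2+\|\psi\|_\Gamma^2\big),\qquad
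\|\rho_2\|_{1/\Lambda}^2\le\tfrac18\big(\|\psi\|_\Lambda^2+\|\vfi\|_\Gamma^2\big).
\end{equation}
We will use different norms for negative and for positive times:
\begin{align*}
\|w\|_-^2&=\|\vfi\|_\Lambda^2+\theta\|\psi\|_\Sigma^2, & [\rho]_-^2&=\|\rho_1\|_{1/\Lambda}^2+\theta\|\rho_2\|_{1/\Sigma}^2,\\
\|w\|_+^2&=\theta\|\vfi\|_\Sigma^2+\|\psi\|_\Lambda^2, & [\rho]_+^2&=\theta\|\rho_1\|_{1/\Sigma}^2+\|\rho_2\|_{1/\Lambda}^2.
\end{align*}
Since $\Lambda\le\Sigma$, $\Gamma\le\theta\Sigma$ and $\theta\Gamma\le\Lambda$, condition \eqref{dom} implies
\begin{equation}\label{half}
[\rho]_\pm\le\tfrac12\|w\|_\pm.
\end{equation}

\begin{lem}\label{abstract}
Let $\W\subset V\times V$ be bounded, and let $R:\W\to V'\times V'$ be such that $R(w^1)-R(w^2)$ is dominated by $w^1-w^2$ for all $w^1,w^2\in\W$. Consider the system
\begin{equation}\label{abs}
\dot\vfi+A\vfi=R_1(w),\qquad -\dot\psi+A\psi=R_2(w).
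\end{equation}
There are $n$, $C$ and Lipschitz maps $X_0:\R^n\to\R^n$, $\Psi:\R^n\to E\times E$, with $|z|\le C(1+\|\Psi(z)\|)$, such that the following holds. For every $\ell>0$ and every solution $w:[-\ell,\ell]\to\W$ of \eqref{abs}, there is a solution of $\dot z=X_0(z)$ satisfying
\begin{equation}\label{track}
\|w(t)-\Psi(z(t))\|\le C\,e^{-\omega(\ell-|t|)},\qquad |t|\le\ell.
\end{equation}
Moreover, a solution $w:\R\to\W$ is determined by $w(0)$.
\end{lem}

\begin{proof}
We apply Kirszbraun's theorem separately to $R_1$ and $R_2$, with the Hilbert norms appearing in \eqref{dom}. Thus we may assume that $R$ is defined and bounded on all of $V\times V$, with the same domination property.

\medskip
\emph{Step 1} (a linear estimate). Let $\dot\vfi+A\vfi=\rho_1$ and $-\dot\psi+A\psi=\rho_2$ in $[-\ell,\ell]$, with $Pw(0)=0$. We claim that
\begin{multline}\label{lin}
\max\Big\{\theta\sup_{|t|\le\ell}e^{-2\omega|t|}\|w(t)\|^2,\ \int_{-\ell}^\ell e^{-2\omega|t|}\|w\|_{\sgn t}^2\,dt\Big\}\\
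\le\int_{-\ell}^\ell e^{-2\omega|t|}[\rho]_{\sgn t}^2\,dt+e^{-2\omega\ell}\big(\|Q\vfi(-\ell)\|^2+\|Q\psi(\ell)\|^2\big).
\end{multline}
Let $\eta(t)$ and $r(t)$ be the coefficients of $e^{-\omega|t|}\vfi$ and $e^{-\omega|t|}\rho_1$ along an eigenvector of $A$ with eigenvalue $\lambda$. Then $\dot\eta+q\eta=r$, where $q=\lambda+\omega\sgn t$. Wherever $q>0$ we have
\begin{equation}\label{mode}
\frac{d}{dt}\eta^2+q\,\eta^2\le r^2/q.
\end{equation}
If $\lambda>\omega$, we multiply \eqref{mode} by $1$ for $t<0$ and by $\theta$ for $t>0$, and we integrate starting from $-\ell$. The jump of the weight adds $(1-\theta)\eta(0)^2\ge0$ to the left-hand side. If $\lambda<\omega$, then $\eta(0)=0$. In this case we integrate \eqref{mode} forward from $0$, and we integrate $-\frac d{dt}\eta^2+|q|\eta^2\le r^2/|q|$ backward from $0$. Now $|q|$ is the symbol of $\Lambda$ for $t<0$ and of $\Sigma$ for $t>0$. The coefficients of $\psi$ are treated in the same way, with time reversed. Summing over all coefficients gives \eqref{lin}.

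\medskip
\emph{Step 2} (a family of entire solutions). Let $\mathcal X$ be the Hilbert space of functions on $\R$ with
$$
|||w|||^2:=\int_\R e^{-2\omega|t|}\|w\|_{\sgn t}^2\,dt<\infty.
$$
The exponentials $e^{\pm\lambda t}$ have finite weighted norm exactly when $\lambda<\omega$. Hence, for bounded $\rho$ and $p\in PE\times PE\simeq\R^n$, the linear system has exactly one solution in $\mathcal X$ with $Pw(0)=p$. Its high modes are
\begin{equation}\label{duh}
Q\vfi(t)=\int_{-\infty}^te^{-A(t-s)}Q\rho_1(s)\,ds,\qquad Q\psi(t)=\int_t^\infty e^{-A(s-t)}Q\rho_2(s)\,ds.
\end{equation}
When $p=0$ this solution satisfies \eqref{lin} with $\ell=\infty$ and no boundary term, because each weighted coefficient belongs to $H^1(\R)$. By \eqref{half} and the contraction principle, \eqref{abs} has a unique solution $w_p\in\mathcal X$ with $Pw_p(0)=p$, and
\begin{equation}\label{lipp}
|||w_p-w_{p'}|||+\sup_te^{-\omega|t|}\|w_p(t)-w_{p'}(t)\|\le C|p-p'|.
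\end{equation}
Uniqueness gives the last assertion of the lemma. Since $\mathcal X$ is invariant under translations, it also gives
\begin{equation}\label{group}
w_p(t+s)=w_{Pw_p(t)}(s).
\end{equation}
Finally, $R$ is bounded and $\|e^{-As}Q\|_{V'\to E}\le Cs^{-1/2}e^{-\omega s/2}$. So \eqref{duh} shows that $\|Qw_p(t)\|\le C$ for all $p$ and $t$.

\medskip
\emph{Step 3} (the vector field). For $0<h\le1$ set $Z(p)=\frac1h\int_0^hPw_p(s)\,ds$. By \eqref{lipp} and the equation, the time derivative of $P(w_p-w_{p'})$ is bounded in $L^2(0,1)$ by $C|p-p'|$. Hence $Z-\mathrm{id}$ has Lipschitz constant at most $C\sqrt h$. We fix $h$ so small that $Z$ is a bi-Lipschitz bijection of $\R^n$, and we define
$$
\Psi(Z(p))=w_p(0),\qquad X_0(Z(p))=\frac{Pw_p(h)-p}{h}.
$$
These maps are Lipschitz, and $z=Z(P\Psi(z))$. By \eqref{group}, the function $z(t)=Z(Pw_p(t))$ equals $\frac1h\int_t^{t+h}Pw_p$. Therefore it solves $\dot z=X_0(z)$, and $\Psi(z(t))=w_p(t)$.

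\medskip
\emph{Step 4} (tracking). Given a solution $w:[-\ell,\ell]\to\W$, take $p=Pw(0)$ and apply \eqref{lin} to $w-w_p$. By \eqref{half}, the integral on the right is at most one quarter of the integral on the left. The boundary term is at most $Ce^{-2\omega\ell}$, because $w$ and $Qw_p$ are bounded. Hence both sides of \eqref{lin} are bounded by $Ce^{-2\omega\ell}$, which gives \eqref{track}.
\end{proof}

We now bring the mean field game system to the form \eqref{abs}. In the next two paragraphs, constants are independent of $\omega$.

\paragraph{(A) The quadratic Hamiltonian in dimension $d\le3$}\

\smallskip
Let $E=L^2(\T)$ and $A=-\kappa\Delta$. To $(v,m)\in\Y$ we associate $w=(\vfi,\psi)$, where
$$
\psi=\frac{e^{-v/2\kappa}}{\int e^{-v/2\kappa}},\qquad \vfi=\frac m\psi.
$$
This map is bi-Lipschitz for the $L^2$ distances. Its image $\W$ is bounded in every $C^k$, and $\vfi,\psi$ are bounded away from zero on $\W$. System \eqref{mfg} becomes
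\begin{equation}\label{HC}
\vfi_t+A\vfi=-W\vfi,\qquad -\psi_t+A\psi=-W\psi,\qquad W=\frac1{2\kappa}\Big(F-\int F\psi\Big),
\end{equation}
where $F=F(\cdot,\vfi\psi)$. We introduce the bounded scalar function
$$
\alpha(w)=\int_\T\Big(W+\frac{m\,f_m(x,m)}{2\kappa}\Big)dx.
$$
We claim that for $w^1,w^2\in\W$
\begin{equation}\label{split}
\begin{split}
\de(W\vfi)&=(\alpha(w^1)+a_1)\,\de\vfi+b_1\,\de\psi+r_1,\\
\de(W\psi)&=(\alpha(w^1)+a_2)\,\de\psi+b_2\,\de\vfi+r_2,
\end{split}
\end{equation}
where
\begin{equation}\label{split2}
\int a_i=0,\qquad\|a_i\|_{C^k}+\|b_i\|_{C^k}\le C_k,\qquad \|r_i\|_2+|\de\alpha|\le C\|\de w\|_{H^{-1}}.
\end{equation}

Indeed, by the mean value formula, the increment of any smooth function of $(x,\vfi(x),\psi(x))$ is a combination of $\de\vfi$ and $\de\psi$ with coefficients bounded in every $C^k$. Its $H^{-1}$ norm and its integral are therefore $O(\|\de w\|_{H^{-1}})$. In particular $\mathbf d_1(m^1,m^2)\le C\|\de m\|_{H^{-1}}\le C\|\de w\|_{H^{-1}}$. By \eqref{K}, the same bound follows for $\|\de K\|_{C^k}$, for $|\de\int F\psi|$ and for $|\de\alpha|$. We put the terms containing $\de K$ and $\de\int F\psi$ into $r_1$. With $G(x,\vfi,\psi)=f(x,\vfi\psi)\vfi$, the remaining coefficient of $\de\vfi$ in $2\kappa\,\de(W\vfi)$ is
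$$
\int_0^1G_\vfi(x,w^2+\sigma\,\de w)\,d\sigma+K[m^1]-\int F(\cdot,m^1)\psi^1.
$$
Since $G_\vfi=f+mf_m$, its average differs from $2\kappa\,\alpha(w^1)$ by $O(\|\de w\|_{H^{-1}})$. This difference, multiplied by the bounded function $\de\vfi$, also goes into $r_1$. The second line of \eqref{split} is obtained in the same way. The same $\alpha$ appears there because $\partial_\psi(f(x,\vfi\psi)\psi)=f+mf_m$ as well.

Let $\varrho\ge1$, take $N$ as in Lemma \ref{lattice}, and set $\omega=4\pi^2\kappa(N+\frac12)$. The lemma applies to $\Z^d\subset\Z^3$. The symbol $\Lambda_l=4\pi^2\kappa\big||l|^2-N-\frac12\big|$ satisfies $\Lambda_l\ge c$ for all $l$, and $\Lambda_l\Lambda_{l+e}\ge c\varrho$ whenever $0<|e|\le\varrho$. Expanding the zero mean function $a_1$ in Fourier series, we get
$$
\|a_1\de\vfi\|_{1/\Lambda}\le\sum_{e\ne0}|\hat a_1(e)|\,\sup_l(\Lambda_l\Lambda_{l+e})^{-1/2}\,\|\de\vfi\|_\Lambda\le C\varrho^{-1/2}\|\de\vfi\|_\Lambda,
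$$
where the terms with $|e|>\varrho$ are controlled by the smoothness of $a_1$. We also have $(1+A)\Lambda\ge c\,\omega$ and $\Gamma\ge c\,\omega^{1/4}$. Therefore
\begin{equation}\label{avg}
\|a_1\de\vfi\|_{1/\Lambda}+\|b_1\de\psi\|_{1/\Lambda}+\|\de w\|_{H^{-1}}\le C\big(\varrho^{-1/2}+\omega^{-1/8}\big)\big(\|\de\vfi\|_\Lambda+\|\de\psi\|_\Gamma\big),
\end{equation}
and symmetrically for the second equation.

It remains to remove the term $\alpha(w^1)$ in \eqref{split}, which is not small. For large $\omega$ the function $g(w)=1+\alpha(w)/\omega$ takes values in $[\frac12,\frac32]$. Along a solution, we use the new time $s$ defined by $ds=g(w(t))\,dt$. In this time \eqref{HC} becomes \eqref{abs}, with
$$
R(w)=\frac1{g(w)}\Big(\frac{\alpha(w)}\omega(A-\omega)w-(W-\alpha(w))\,w\Big).
$$
The functions $\omega^{-1}(A-\omega)w$ are bounded in $L^2$, uniformly for $w\in\W$ and $\omega\ge1$. So \eqref{split} and \eqref{split2} give
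$$
\de R_1=\frac1{g(w^1)}\Big(\frac{\alpha(w^1)}\omega(A-\omega)\de\vfi-a_1\de\vfi-b_1\de\psi\Big)+r,\qquad\|r\|_2\le C\|\de w\|_{H^{-1}},
$$
and similarly for $\de R_2$. Note that $\|(A-\omega)\de\vfi\|_{1/\Lambda}=\|\de\vfi\|_\Lambda$. Together with \eqref{avg}, this shows that $\de R$ is dominated by $\de w$ if first $\varrho$ and then $N$ are chosen large.

\paragraph{(B) General Hamiltonians in dimension one}\

\smallskip
For $(v,m)\in\Y$ let $b=H_p(x,v_x)$ and $\bar b=\int b$, and let $B$ be the zero mean primitive of $(b-\bar b)/2\kappa$. Set
$$
\vfi^\circ=e^Bm_x,\qquad\psi^\circ=e^{-B}v_{xx}.
$$
Along a solution, with $v=\tilde u$, we differentiate the equation of $m$ once and the equation of $u$ twice. We find
$$
\vfi^\circ_t-\kappa\vfi^\circ_{xx}-\bar b\,\vfi^\circ_x=N_1,\qquad -\psi^\circ_t-\kappa\psi^\circ_{xx}+\bar b\,\psi^\circ_x=N_2,
$$
where
\begin{align*}
N_1&=e^B\big[2b_xm_x+b_{xx}m+(B_t-\kappa B_{xx}-\kappa B_x^2-\bar bB_x)\,m_x\big],\\
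N_2&=e^{-B}\big[\partial_x^2F-H_{xx}-2H_{xp}v_{xx}-H_{pp}v_{xx}^2+(B_t+\kappa B_{xx}-\kappa B_x^2-\bar bB_x)\,v_{xx}\big].
\end{align*}
Here $\partial_x$ is the total derivative, and $B_t$ is computed from $b_t=H_{pp}\,\partial_x(-\kappa v_{xx}+H-F)$. In this way $B_t,N_1,N_2$ are functions of the state, defined on all of $\Y$. We have $\|\de B_t\|_2\le C\|\de b_t\|_{H^{-1}}\le C(\|\de v\|_{H^2}+\|\de m\|_2)$, and so
\begin{equation}\label{N12}
\|\de N_1\|_2\le C(\|\de m\|_{H^1}+\|\de v\|_{H^3}),\qquad\|\de N_2\|_2\le C(\|\de m\|_{H^2}+\|\de v\|_{H^2}).
\end{equation}

The constant drift $\bar b$ is removed by a moving frame $\xi(t)\in\mathbb T$ with $\dot\xi=\bar b$. For an integer $L_0$ to be chosen, let $E=L^2(\mathbb T)\times\R^{2L_0+2}$, with $A=-\kappa\partial_x^2$ on the first factor and $A=0$ on the second. To $(v,m,\xi)\in\Y\times\mathbb T$ we associate
$$
\zeta=(e^{2\pi i\xi},\Pi_{L_0}v),\qquad\vfi=(\vfi^\circ(\cdot-\xi),\zeta),\qquad\psi=(\psi^\circ(\cdot-\xi),0),
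$$
and we let $\W$ be the set of all such pairs $w=(\vfi,\psi)$. Since $\|\de B\|_{H^1}\le C\|\de v\|_{H^1}$, for $j=0,1$ we have
$$
\|\de v\|_{H^{2+j}}\le C(\|\de\psi^\circ\|_{H^j}+\|\de v\|_{H^1}),\qquad\|\de m\|_{H^{1+j}}\le C(\|\de\vfi^\circ\|_{H^j}+\|\de v\|_{H^1}).
$$
The translations change $\|\de\vfi^\circ\|_{H^j}$ and $\|\de\psi^\circ\|_{H^j}$ by at most $C|\de\zeta|$. Moreover $\|\de v\|_{H^1}\le C_{L_0}|\de\zeta|+L_0^{-1}\|\de v\|_{H^2}$. Fixing $L_0$ large, we conclude that
\begin{equation}\label{inv}
\begin{gathered}
\|\de v\|_{H^2}+\|\de m\|_{H^1}\le C\|\de w\|,\\
\|\de v\|_{H^3}\le C(\|\de\vfi\|+\|\de\psi\|_{1+A}),\qquad\|\de m\|_{H^2}\le C(\|\de\psi\|+\|\de\vfi\|_{1+A}).
\end{gathered}
\end{equation}
In particular $(v,m,\xi)$ is a Lipschitz function of $w\in\W$.

Along a solution, $w$ satisfies \eqref{abs} with $R_1=(N_1(\cdot-\xi),\dot\zeta)$ and $R_2=(N_2(\cdot-\xi),0)$, where $\dot\zeta=\big(2\pi i\,\bar b\,e^{2\pi i\xi},\,\Pi_{L_0}(-\kappa v_{xx}+H-F)\big)$. From \eqref{N12} and \eqref{inv} we obtain
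$$
\|\de R_1\|\le C(\|\de\vfi\|+\|\de\psi\|_{1+A}),\qquad\|\de R_2\|\le C(\|\de\psi\|+\|\de\vfi\|_{1+A}).
$$
Take $\omega=4\pi^2\kappa(N+\frac12)^2$. Then $\Lambda\ge c\,\omega^{1/2}$ and $\Lambda\ge c\,\omega^{-1/2}(1+A)$, so that $\Gamma\ge c\,\omega^{-1/4}(1+A)$. Hence
$$
\|\de R_1\|_{1/\Lambda}^2\le C\omega^{-1}\|\de\vfi\|_\Lambda^2+C\omega^{-1/4}\|\de\psi\|_\Gamma^2,
$$
and symmetrically for $R_2$. Thus $\de R$ is dominated by $\de w$ for $N$ large. No change of time is needed in this case, and we set $g\equiv1$.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
In both cases we may choose $\omega\ge4\nu$. Let $X_0$ and $\Psi$ be given by Lemma \ref{abstract}. We extend the Lipschitz map $\W\ni w\mapsto y\in\Y$ to a Lipschitz map $\iota:E\times E\to\Y$, and we extend $g$ to a Lipschitz function $E\times E\to[\frac12,\frac32]$. Set
$$
\Phi=\iota\circ\Psi,\qquad X_1(z)=g(\Psi(z))\,X_0(z).
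$$
The field $X_1$ is locally Lipschitz and has at most linear growth.

Consider an admissible solution in $(0,T)$ with $T<\infty$. We choose the origin of the time $s$ so that $[1,T-1]$ corresponds to an interval $[-\ell,\ell]$. Lemma \ref{abstract} gives a trajectory $z_0$ of $X_0$ such that
$$
\|w(s)-\Psi(z_0(s))\|\le C\epsilon(s),\qquad\epsilon(s):=e^{-\omega(\ell-|s|)}.
$$
In particular $|z_0|\le C$ in $[-\ell,\ell]$. The original time is $t(s)=t(0)+\int_0^sg(w)^{-1}$. Define
$$
\hat t(s)=t(0)+\int_0^sg(\Psi(z_0))^{-1},\qquad z(\hat t(s))=z_0(s),\qquad s\in\R.
$$
Then $\dot z=X_1(z)$, and $|t(s)-\hat t(s)|\le C\epsilon(s)\le C$ for $|s|\le\ell$. By Gronwall's lemma, $z$ stays in a fixed ball $\mathcal B$ between the times $\hat t(s)$ and $t(s)$. Hence $|z(t(s))-z_0(s)|\le C\epsilon(s)$, and
$$
\|y(t(s))-\Phi(z(t(s)))\|_2\le C\epsilon(s).
$$
Since $g\ge\frac12$, we have $\ell-|s|\ge\frac12\min\{t(s)-1,\,T-1-t(s)\}$. Now \eqref{turnpike} follows from \eqref{interp}. We take for $X$ the product of $X_1$ with a cut-off function equal to $1$ on $\mathcal B$.

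The case $T=\infty$ and statement (ii) follow by applying this result on an increasing sequence of bounded intervals and passing to the limit along a subsequence, since $\mathcal B$ is compact. \qed

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main}, the turnpike set $\TT$ has finite box-counting dimension in every $C^k$ norm. The states of an admissible solution in $\R$ are determined by $y(0)$, and the resulting flow on $\TT$ is continuous and has finite topological entropy.
\end{cor}

\begin{proof}
The first assertion follows from $\TT\subset\Phi(\mathcal B)$ and \eqref{interp}. Uniqueness follows from the last statement of Lemma \ref{abstract}: in case (A) the change of time is determined by $w$, and in case (B) we take $\xi(0)=0$. Continuity follows from uniqueness and compactness. Let $\mathcal Z$ be the union of the trajectories $z:\R\to\mathcal B$ of $X$ for which $\Phi(z(\cdot))$ is the state of an admissible solution. This set is compact and invariant, and by Theorem \ref{main}(ii) the flow on $\TT$ is a factor of the flow on $\mathcal Z$. The entropy of the latter is at most $n\operatorname{Lip}(X)$.
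\end{proof}

\section{The stationary feedback}

In a non-monotone game many infinite horizon equilibria can start from the same distribution. The next result says that finitely many numbers distinguish them, in a stable way.

\begin{thm}\label{feedback}
Assume \eqref{F}, \eqref{K} and either (A) or (B). There exist $L$ and $C$ such that any two admissible solutions in $(0,\infty)$ satisfy
\begin{equation}\label{fb}
\|\de\tilde u(t_0)\|_2\le C\big(\|\de m(t_0)\|_{H^1}+\|\Pi_L\de u(t_0)\|_2\big)\qquad\forall\, t_0\ge1.
\end{equation}
If the right-hand side vanishes, the two states coincide for all $t\ge t_0$. Moreover, there is a Lipschitz map $U:H^1(\T)\times\Pi_LL^2(\T)\to L^2(\T)$ such that every admissible solution in $(0,\infty)$ satisfies
$$
\tilde u(t)=U\big(m(t),\Pi_Lu(t)\big)\qquad\forall\, t\ge1.
$$
\end{thm}

\begin{proof}
We use the variables $w$ of Section 3, but we keep the original time. In case (B) we take $\xi(t_0)=0$ for both solutions. For suitable, arbitrarily large $\omega$ we have
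$$
\de\dot\vfi+(A+\alpha(t))\de\vfi=\rho_1,\qquad-\de\dot\psi+(A+\alpha(t))\de\psi=\rho_2,
$$
where $|\alpha(t)|\le\omega/8$ and $\rho(t)$ is dominated by $\de w(t)$. In case (A) this follows from \eqref{HC}, \eqref{split}, \eqref{split2} and \eqref{avg}. In case (B) it holds with $\alpha=0$. Consider the bounded function
$$
\mathcal Q=\|Q\de\psi\|^2-\|P\de\psi\|^2-\theta\|\de\vfi\|^2.
$$
Using the equations and \eqref{half}, we get
\begin{align*}
-\tfrac12\dot{\mathcal Q}+(\omega+\alpha)\mathcal Q&=-\|\de w\|_+^2-2\alpha\theta\|\de\vfi\|^2+\langle\rho_2,(Q-P)\de\psi\rangle+\theta\langle\rho_1,\de\vfi\rangle\\
&\le-\tfrac14\|\de w\|_+^2.
\end{align*}
Integrating on $(t_0,\infty)$ gives
$$
\mathcal Q(t_0)+\frac12\int_{t_0}^\infty e^{-2\int_{t_0}^t(\omega+\alpha)}\|\de w(t)\|_+^2\,dt\le0.
$$
Thus $\de w(t_0)=0$ implies $\de w(t)=0$ for $t\ge t_0$. In any case, at time $t_0$ we have
\begin{equation}\label{cone}
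\|\de\psi\|^2\le2\|P\de\psi\|^2+\theta\|\de\vfi\|^2.
\end{equation}

In case (A), $\|\de\vfi\|\le C(\|\de m\|_2+\|\de\psi\|)$ with $C$ independent of $\omega$, while $\|P\de\psi\|\le C_\omega\|\de\tilde u\|_{H^{-1}}$. Since $\theta$ is small for large $\omega$, \eqref{cone} yields
$$
\|\de\tilde u\|_2\le C\big(\|\de m\|_2+\|\de\tilde u\|_{H^{-1}}\big).
$$
In case (B), $\|\de\vfi\|\le C(\|\de m\|_{H^1}+\|\de\tilde u\|_{H^1})$ and $\|P\de\psi\|\le C_\omega\|\de\tilde u\|_{H^1}$. So \eqref{cone} and \eqref{inv} yield
$$
\|\de\tilde u\|_{H^2}\le C\big(\|\de m\|_{H^1}+\|\de\tilde u\|_{H^1}\big).
$$
In both cases, for $L$ large, the contribution of the frequencies above $L$ to the last term is absorbed by the left-hand side. This proves \eqref{fb}.

The system is autonomous, so \eqref{fb} also applies to states taken at two different times. Kirszbraun's theorem then gives $U$.
\end{proof}

\section{Infinite-dimensional turnpike sets}

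A map defined on $\mathcal P(\T)$ is called \emph{cylindrical} if it is a smooth function of finitely many Fourier coefficients of $m$ (and of $x$, if it takes values in $C^\infty(\T)$).

\begin{thm}\label{counter}
Let $\kappa>0$ and $f=0$, and assume one of the following:
\begin{itemize}
\item[(A$'$)] $H(x,p)=\frac12|p|^2$ and $d\ge4$;
\item[(B$'$)] $H(x,p)=\frac12|p|^2+\sin(2\pi x_1)\,p_2$ and $d\ge2$.
\end{itemize}
Then there exist $K$ satisfying \eqref{K} and constants $\M,\U$ such that $\TT$ contains a homeomorphic copy of the ball of $\R^N$ for every $N$. In case (A$'$), $K$ has flat derivatives of all orders with respect to $m$, each bounded in every $C^k$ norm.
\end{thm}

\begin{rem}
In these examples $\TT$ has infinite topological dimension, hence infinite Hausdorff dimension. It is therefore not contained in any Lipschitz or H\"older image of $\R^n$. So \eqref{turnpike} fails even if the exponentials are replaced by arbitrary functions vanishing at infinity. We do not know whether the same can happen with a purely local or a potential coupling.
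\end{rem}

By rescaling $x$, $t$ and $u$, we may assume in this section that $\kappa=1$, that the torus is $(\R/2\pi\Z)^d$ with normalized measure, and that
$$
H=\tfrac12|p|^2+b(x)\cdot p,\qquad b=(0,c\sin x_1,0,\dots,0),
$$
with $c=0$ in case (A$'$) and $c>0$ in case (B$'$).

In both constructions we prescribe the motion of the density and then read off the cost. Let $m(\sigma)$ be a smooth finite-dimensional family of smooth positive probability densities, and let $Y$ be a smooth vector field in the parameter $\sigma$. Let $v(\sigma)$ be the zero mean solution of
\begin{equation}\label{ell}
\dive(m\,Dv)=Ym-\Delta m-\dive(m\,b),
\end{equation}
and let $\mathcal V[m,Y](\sigma)$ be the zero mean part of $-Yv-\Delta v+H(x,Dv)$. This function is smooth in $(\sigma,x)$ and in any further parameter on which $m$ and $Y$ depend smoothly. An integral curve $\sigma(t)$ of $Y$ gives a solution of \eqref{mfg} with density $m(\sigma(t))$ if and only if the zero mean part of $K[m(\sigma(t))]$ equals $\mathcal V[m,Y](\sigma(t))$. In that case $\tilde u(t)=v(\sigma(t))$.

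We will take $\sigma=(\tau,a)\in[-1,2]\times\R^N$, with $|a|$ small, and
\begin{equation}\label{Yeps}
Y_\eps=\eps\,\tau(1-\tau)\,\partial_\tau+\sum_{i=1}^N\lambda_i(\tau)\,a_i\,\partial_{a_i},\qquad\lambda_i(0)>0>\lambda_i(1).
\end{equation}

\begin{lem}\label{crit}
Suppose that for every $N$ there are $\eps_N,\varrho_N>0$, a field as in \eqref{Yeps} and an injective smooth family $m^N(\tau,a)$ such that
\begin{equation}\label{goal}
K[m^N(\tau,a)]=\mathcal V[m^N,Y_{\eps_N}](\tau,a)\qquad\text{for }0\le\tau\le1,\ |a|\le\varrho_N.
\end{equation}
Suppose also that, for $a=0$, the densities $m^N$ and the gradients of the solutions of \eqref{ell} are bounded independently of $N$ and $\tau$. Then, for suitable $\M,\U$, the set $\TT$ contains balls of every dimension.
\end{lem}

\begin{proof}
Along the integral curve starting from $(\frac12,a)$, we have $\tau(t)\to0$ as $t\to-\infty$ and $\tau(t)\to1$ as $t\to+\infty$. By \eqref{Yeps}, the integrals $\int_0^t\lambda_i(\tau(s))\,ds$ are bounded above for $t\in\R$. Hence $\sup_t|a(t)|\le C_N|a|$. So every sufficiently small $a$ gives a solution in $\R$, with bounds independent of $N$ and with $m(0)=m^N(\frac12,a)$.
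\end{proof}

\noindent{\bf Proof of Theorem \ref{counter} in case (A$'$).}
All functions will depend only on $x_1$ and on $x'=(x_2,x_3,x_4)$.

\medskip
\emph{Step 1} (one-dimensional profiles). For $\beta=(s,\tau,r,\ell,\xi)$ let $\mu_\beta(x_1)$ be the probability density proportional to
$$
\exp\big(s\cos\vartheta+r\cos2\vartheta+\ell\cos3\vartheta+\xi\cos4\vartheta\big),\qquad\vartheta=x_1-\tau.
$$
For $\xi=0$, let $\gamma=\gamma(s,r,\ell)$ be the first Dirichlet eigenvalue of $h\mapsto-\mu_\beta^{-1}(\mu_\beta h')'$ on $\{0<\vartheta<\pi\}$, and let $h$ be the positive normalized eigenfunction. Since $\mu_\beta$ is even in $\vartheta$, the odd extension of $h$ is a smooth periodic eigenfunction. Both $\gamma$ and $h$ depend smoothly on $(s,\tau,r,\ell)$.

Let $r=\ell=0$. Then $\gamma\to1$ as $s\to0$. The operator is conjugate to $-\partial_\vartheta^2+\frac{s^2}4\sin^2\vartheta-\frac s2\cos\vartheta$. Near the endpoints, $\sin\vartheta$ is at least $\frac23$ of the distance to the endpoint, and the first Dirichlet eigenvalue of $-\partial_\vartheta^2+\frac{s^2}9\vartheta^2$ on a half-line is $s$. Away from the endpoints the potential is of order $s^2$. A partition of unity therefore gives $\gamma\ge\frac s2-C$. So we can fix $0<s_0<s_1$ and $\eta>0$ such that
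\begin{equation}\label{gap}
\gamma(s_0,r,\ell)<4,\qquad\gamma(s_1,r,\ell)>8\qquad\text{for }|r|,|\ell|\le\eta.
\end{equation}

Let $\beta$ vary in the box $[s_0,s_1]\times[-1,2]\times[-\eta,\eta]^3$. The map from $\beta$ to the exponent above is an embedding, because $s>0$. The moment map of an exponential family is a diffeomorphism onto its image. Hence the Fourier coefficients of $\mu_\beta$ of orders $1$ to $4$ embed the box into $\R^8$. Consequently there are cylindrical maps $K_0[m]$, $\tau[m]$, $r[m]$, depending only on the $x_1$-marginal of $m$, such that $\tau[\mu_\beta]=\tau$, $r[\mu_\beta]=r$ and
$$
K_0[\mu_\beta]=\mathcal V\Big[\mu,\ \frac{5\ell}\eta\,\xi\,\partial_\xi\Big](\beta).
$$

\medskip
\emph{Step 2} (exact solutions for the coupling $K_0$). By Legendre's three-square theorem, for every positive integer $n\equiv1\pmod4$ there is $k_n\in\Z^3$ with $|k_n|^2=n$. This is where $d\ge4$ is used. Set $\mathsf c_n=\cos(k_n\cdot x')$ and $\mathsf s_n=\sin(k_n\cdot x')$. We consider the following \emph{modes}, with their \emph{rates}:
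$$
\begin{array}{c|ccccc}
\text{mode}&\mathsf c_n&h\,\mathsf c_n&*&\mathsf s_n&h\,\mathsf s_n\\\hline
\text{rate}&n&n+\gamma&5\ell/\eta&-n&-n-\gamma
\end{array}
$$
Here $*$ is a symbol, whose amplitude is the parameter $\xi$. Give small amplitudes to finitely many modes. Let $\mathsf C$ be the resulting combination of the modes $\mathsf c_n,h\mathsf c_n$, let $\mathsf S$ be that of the modes $\mathsf s_n,h\mathsf s_n$, and set
\begin{equation}\label{product}
m=\mu_\beta\,(1+\mathsf C)(1+\mathsf S).
\end{equation}
As functions of $x'$, $\mathsf C$ is even with zero mean and $\mathsf S$ is odd. Hence the $x_1$-marginal of $m$ is $\mu_\beta$, and $K_0[m]=K_0[\mu_\beta]$.

Keep $(s,\tau,r,\ell)$ fixed, and let each amplitude evolve exponentially at its rate. We claim that, as long as the amplitudes are small, \eqref{product} gives a solution of \eqref{mfg} with coupling $K_0$, provided that
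\begin{equation}\label{compat}
\text{either }\xi=0,\text{ or all modes containing }h\text{ have zero amplitude.}
\end{equation}
Indeed, $\mu_{\beta(t)}$ is a solution by the definition of $K_0$, with some value function $u^0(t,x_1)$. Therefore $\psi^0=e^{-u^0/2}$ and $\vfi^0=\mu_\beta/\psi^0$ solve
\begin{equation}\label{heat}
-\psi_t-\Delta\psi+\tfrac12K_0[\mu_\beta]\psi=0,\qquad\vfi_t-\Delta\vfi+\tfrac12K_0[\mu_\beta]\vfi=0.
\end{equation}
The functions $\psi=\psi^0(1+\mathsf C)$ and $\vfi=\vfi^0(1+\mathsf S)$ solve the same equations if
$$
\mathsf C_t=-\Delta\mathsf C-2D\log\psi^0\cdot D\mathsf C,\qquad\mathsf S_t=\Delta\mathsf S+2D\log\vfi^0\cdot D\mathsf S.
$$
This is clear when $\mathsf C$ and $\mathsf S$ do not depend on $x_1$. When $\xi=0$, we have $2D\log\psi^0=2D\log\vfi^0=D\log\mu_\beta$, and it follows from the definition of $h$. Then $u=-2\log\psi$ and $m=\vfi\psi$ solve \eqref{mfg}, as claimed.

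\medskip
\emph{Step 3} (moving along a chain of modes). Fix $N$ and set $r=\eta/N$. Consider the doubly infinite chain
$$
\dots,\ \mathsf c_{13},\ h\mathsf c_5,\ \mathsf c_9,\ h\mathsf c_1,\ \mathsf c_5,\ *,\ \mathsf s_5,\ h\mathsf s_1,\ \mathsf s_9,\ h\mathsf s_5,\ \mathsf s_{13},\ \dots
$$
Any two neighbours have the same rate for some $(s,\ell)$. For the two pairs containing $*$ we take $\ell=\pm\eta$. For the other pairs we need $\gamma=4$ or $\gamma=8$, and both values are attained by \eqref{gap}.

We regard the modes as an orthonormal basis of the space of amplitude vectors. We start with $N$ distinct basis vectors $e_1,\dots,e_N$ of the chain, of type $\mathsf c_n$, and carry them to $N$ distinct basis vectors of type $\mathsf s_n$. They move one at a time. The rightmost one goes first and goes farthest, so that they never meet. To advance $e_i$ by one position, we first change $(s,\ell)$ until its mode has the same rate as the next one. Then, with $(s,\ell)$ fixed, we rotate $e_i$ in the plane of these two modes.

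We parametrize this finite process smoothly by $\tau\in[0,1]$, keeping everything constant for $\tau\le0$ and $\tau\ge1$. We obtain functions $s(\tau),\ell(\tau)$ and orthonormal vectors $e_i(\tau)$, where $e_i(\tau)$ is a combination of modes with a common rate $\lambda_i(\tau)$, and $\lambda_i(0)>0>\lambda_i(1)$. The mode $*$ and a mode containing $h$ are never used at the same $\tau$.

Let $m^N(\tau,a)$ be the density \eqref{product} with parameters $(s(\tau),\tau,\eta/N,\ell(\tau))$ and amplitude vector $\sum_ia_ie_i(\tau)$. Condition \eqref{compat} holds, so by Step 2, for small $|a|$,
\begin{equation}\label{frozen}
K_0[m^N]=\mathcal V[m^N,Y_0].
\end{equation}

\medskip
\emph{Step 4} (definition of $K$). We have $\tau[m^N(\tau,a)]=\tau$, and the functions $\partial_{a_i}m^N(\tau,0)$ are linearly independent. By compactness in $\tau$, finitely many Fourier coefficients of $m^N$ embed $\Omega_N=[-1,2]\times\{|a|\le2\varrho_N\}$ into a Euclidean space, for some $\varrho_N>0$. Hence there is a cylindrical map $\sigma_N:\mathcal P(\T)\to\Omega_N$ such that $\sigma_N[m^N(\tau,a)]=(\tau,a)$ for $0\le\tau\le1$ and $|a|\le\varrho_N$. Take a smooth function $\chi_N$ which equals $1$ at $\eta/N$ and vanishes at $\eta/N'$ for all $N'\ne N$. Define
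$$
K_N[m]=\chi_N(r[m])\,\big(\mathcal V[m^N,Y_{\eps_N}]-\mathcal V[m^N,Y_0]\big)(\sigma_N[m]).
$$
None of $\chi_N,\sigma_N,m^N$ depends on $\eps_N$. So the cylindrical map $K_N$ tends to zero with all its derivatives as $\eps_N\to0$. We choose $\eps_N>0$ so small that $K_N$ and its flat derivatives of order at most $N$ are bounded by $2^{-N}$ in $C^N$. We also require that, for $a=0$, the solution of \eqref{ell} satisfy $|Dv+D\log\mu_\beta|\le1$.

Then $K=K_0+\sum_{N\ge1}K_N$ has the stated regularity, and in particular satisfies \eqref{K}. On the family $m^N$ only $K_0$ and $K_N$ contribute, so \eqref{frozen} gives \eqref{goal}. Lemma \ref{crit} concludes the proof. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{counter} in case (B$'$).}
All functions will depend only on $(x_1,x_2)$. Fix an integer $q>\frac d2+1$, so that $\|m^1-m^2\|_{H^{-q}}\le C\,\mathbf d_1(m^1,m^2)$.

\medskip
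\emph{Step 1} (approximate modes). Let $e$ have zero mean. For the family $1+ae$ and the field $\lambda a\,\partial_a$, the function $\mathcal V$ vanishes at $a=0$. Its derivative there is
$$
\mathcal L_\lambda e=B_\lambda^+\Delta^{-1}B_\lambda^-e=B_\lambda^-\Delta^{-1}B_\lambda^+e,\qquad B_\lambda^\pm=-\Delta\pm(b\cdot D-\lambda).
$$
The second equality holds because $B_\lambda^++B_\lambda^-=-2\Delta$.

For $k\ge1$ let $\pm$ be the sign of $(-1)^k$, and let $I_k=\pm[k^2+k,\,(k+2)^2+k+2]$. For $\lambda\in I_k$ we have
$$
B_\lambda^\pm\big(w(x_1)e^{ikx_2}\big)=k\big(-\hbar^2w''\pm ic\sin x_1\,w-\mathcal Ew\big)e^{ikx_2},\qquad\hbar=k^{-1/2},\quad\mathcal E=\frac{|\lambda|-k^2}k\in[1,11].
$$
Let $e_{k,\lambda}=\sqrt2\operatorname{Re}(w(x_1)e^{ikx_2})$, where $w$ is given by Lemma \ref{wkb}. For any $j$, if the order in that lemma is high enough and $k\ge k_j$, then
$$
\|\mathcal L_\lambda e_{k,\lambda}\|_{C^j}\le k^{-j},\qquad\|e_{k,\lambda}\|_{H^q}\le k^{q+1}.
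$$
We take $k_j$ increasing and use this choice for $k_j\le k<k_{j+1}$. For $k<k_1$ we take $w=1$. In this way we obtain functions $e_{k,\lambda}$ of unit $L^2$ norm, smooth in $\lambda\in I_k$, such that for all $j$ and $k$
\begin{equation}\label{quasi}
\|\mathcal L_\lambda e_{k,\lambda}\|_{C^j}\le C_jk^{-q-3},\qquad\|e_{k,\lambda}\|_{H^q}\le Ck^{q+1}.
\end{equation}

\medskip
\emph{Step 2} (moving along the modes). The intervals $I_k$ and $I_{k+2}$ have a common endpoint. We form a path of pairs $(\lambda,e)$ which visits the frequencies $k=\dots,6,4,2,1,3,5,\dots$ in this order. On $I_k$ we let $\lambda$ decrease, with $e=e_{k,\lambda}$. At a common endpoint we keep $\lambda$ fixed and rotate $e$ from one frequency to the next. To pass from $k=2$ to $k=1$, we first move $\lambda$ from $6$ to $-2$ with $e$ fixed, and then rotate.

Given $N$, we move $N$ points along this path, one at a time as before, from distinct even frequencies to distinct odd ones. No two of them ever use the same frequency at the same moment. We obtain smooth $\lambda_i(\tau)$ and $e_i(\tau)$, constant for $\tau\le0$ and $\tau\ge1$, with $\lambda_i(0)>0>\lambda_i(1)$. The $e_i(\tau)$ are orthonormal in $L^2$ and have zero average in $x_2$. By \eqref{quasi} and the convergence of $\sum k^{-2}$,
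\begin{equation}\label{sum}
\sum_{i=1}^N\|\mathcal L_{\lambda_i(\tau)}e_i(\tau)\|_{C^j}\,\|e_i(\tau)\|_{H^q}\le C_j.
\end{equation}
Here and below, $C_j$ is independent of $N$, $\tau$ and $\eps$.

\medskip
\emph{Step 3} (definition of $K$). Set
$$
m^N(\tau,a)=1+2\eps\cos(x_1-\tau)+\sum_ia_ie_i(\tau),\qquad\mathcal V^\eps=\mathcal V[m^N,Y_\eps].
$$
The function $\mathcal V^\eps(\tau,a)$ is smooth in $(\eps,\tau,a)$ near $\eps=0$, $a=0$. Its restriction to $a=0$ is independent of $N$ and vanishes for $\eps=0$. Moreover $\partial_{a_i}\mathcal V^0(\tau,0)=\mathcal L_{\lambda_i}e_i$. Hence, for small $\eps$ and $|a|\le C_N\eps^2$,
\begin{equation}\label{Veps}
\|\mathcal V^\eps\|_{C^j}+\|\partial_\tau\mathcal V^\eps\|_{C^j}\le C_j\eps+C_{N,j}\eps^2,\qquad\|\partial_{a_i}\mathcal V^\eps-\mathcal L_{\lambda_i}e_i\|_{C^j}\le C_{N,j}\eps.
\end{equation}

Fix a smooth function $\chi$ on $\mathbb C$, with compact support in $\{\frac12<|\zeta|<2,\ -1<\arg\zeta<2\}$ and equal to $1$ on $\{e^{i\tau}:0\le\tau\le1\}$. For $m\in\mathcal P(\T)$, let $\bar m$ be the average of $m$ in $x_2$. Let $\pi[m]$ be the projection of $m-\bar m$ onto the closed ball of radius $\eps^2$ in $H^{-q}$. Define
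$$
\zeta[m]=\frac1\eps\int e^{ix_1}dm,\qquad\tau[m]=\arg\zeta[m],\qquad a_i[m]=\langle\pi[m],e_i(\tau[m])\rangle,
$$
$$
K_N[m]=\chi(\zeta[m])\,\mathcal V^\eps(\tau[m],a[m]).
$$
For $0\le\tau\le1$ and small $|a|$ we have $K_N[m^N(\tau,a)]=\mathcal V^\eps(\tau,a)$.

Near the support of $\chi(\zeta[\cdot])$, the maps $\zeta$ and $\tau$ have local Lipschitz constant $C/\eps$ with respect to $\mathbf d_1$. We also have $|a[m]|\le C_N\eps^2$, and $a_i$ has local Lipschitz constant $C\|e_i(\tau)\|_{H^q}+C_N\eps$. By \eqref{sum}, \eqref{Veps} and the convexity of $\mathcal P(\T)$, the map $K_N$ is Lipschitz into $C^j$ with constant $C_j+C_{N,j}\eps$.

We choose $\eps=\eps_N$ so small that $C_{N,j}\eps_N\le1$ for $j\le N$, and $\eps_N<\eps_{N-1}/4$. Then, for each $j$, the maps $K_N$ are Lipschitz into $C^j$ uniformly in $N$, and they have disjoint supports. So $K=\sum_NK_N$ satisfies \eqref{K} and \eqref{goal}. For $a=0$ we have $m^N=1+O(\eps_N)$ and $Dv=O(\eps_N)$, uniformly in $N$. Lemma \ref{crit} concludes the proof. \qed

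\appendix
\section{Appendix}

We gather here three auxiliary facts. The first is the interior regularity used in Section 2.

\begin{lem}\label{reg}
There are positive constants $c_*,c_k$ such that every admissible solution in $(-1,1)$ satisfies $m(0)\ge c_*$ and $\|\tilde u(0)\|_{C^k}+\|m(0)\|_{C^k}\le c_k$ for all $k$.
\end{lem}

\begin{proof}
The density $m$ has unit mass and solves a linear equation in divergence form with bounded drift. By the Harnack inequality and the H\"older estimate \cite{AS}, it is bounded below and H\"older continuous for $t\ge-\frac12$. Hence $F(x,m(t))$ is bounded and H\"older continuous there. By \eqref{K}, so are all space derivatives of $K[m(t)]$.

The function $u-\int u(0)$ is then bounded, and it solves a backward heat equation with bounded right-hand side. So $Du$ is locally H\"older continuous. Interior Schauder estimates \cite{LSU} bound first $u$, and then $m$, in a parabolic class $C^{2+\alpha}$. We conclude by differentiating in $x$ and applying these estimates to the two equations in turn, on nested intervals containing $t=0$.
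\end{proof}

The next lemma is due to Mallet-Paret and Sell \cite{MPS}. We recall its proof for completeness.

\begin{lem}\label{lattice}
For every $\varrho\ge1$ there are arbitrarily large integers $N$ such that the set $\{l\in\Z^3:\ ||l|^2-N|\le\varrho\}$ contains no two distinct points at distance at most $\varrho$.
\end{lem}

\begin{proof}
Suppose that $l$ and $l+e$ are two such points, and set $i=|l|^2-N$, $j=l\cdot e$. The triple $(e,i,j)$ belongs to a finite set depending only on $\varrho$, and
$$
|e|^2(N+i)-j^2=|l\times e|^2.
$$
The right-hand side is a value of the positive definite integral binary form $q_e$ obtained by restricting $|\cdot|^2$ to $\Z^3\cap e^\perp$. The discriminant of $q_e$ is negative, so it is a quadratic nonresidue modulo infinitely many odd primes $p$. For such $p$, every value of $q_e$ divisible by $p$ is divisible by $p^2$.

Assign to each triple a prime $p$ of this kind which does not divide $|e|^2$, using different primes for different triples. By the Chinese remainder theorem, infinitely many $N$ satisfy $|e|^2(N+i)-j^2\equiv p\pmod{p^2}$ for all triples. For these $N$ no such pair of points exists.
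\end{proof}

The last lemma is the quasimode construction of Davies \cite{Da}, in the form we need.

\begin{lem}\label{wkb}
Let $c>0$ and $J\in\mathbb N$. For small $\hbar>0$ there are smooth $2\pi$-periodic functions $w$, depending smoothly on $\mathcal E\in[1,11]$, such that $\|w\|_2=1$ and, for all $j$,
$$
\|w\|_{C^j}\le C_{J,j}\,\hbar^{-j-1},\qquad\|-\hbar^2w''\pm ic\sin x\,w-\mathcal Ew\|_{C^j}\le C_{J,j}\,\hbar^{J-j}.
$$
\end{lem}

\begin{proof}
Near $x=0$ define $S$ by $(S')^2=\mathcal E\mp ic\sin x$, $S(0)=0$ and $S'(0)=\mp\sqrt{\mathcal E}$. Then $S''(0)=ic/(2\sqrt{\mathcal E})$. So $\operatorname{Im}S\ge c'x^2$, with $c'>0$, on a neighbourhood of $0$ independent of $\mathcal E$. Since $S'\ne0$, we can solve
$$
i(2S'a_n'+S''a_n)=-a_{n-1}'',\qquad 0\le n\le J,
$$
with $a_{-1}=0$, $a_0(0)=1$ and $a_n(0)=0$ for $n\ge1$. Let $\chi$ be a cut-off function supported in that neighbourhood and equal to $1$ near $0$, and set $w=\chi\,e^{iS/\hbar}\sum_{n\le J}\hbar^na_n$. The residual is $-\hbar^{J+2}\chi\,a_J''\,e^{iS/\hbar}$, plus exponentially small terms coming from the derivatives of $\chi$. Each differentiation costs a factor $\hbar^{-1}$, and $\|w\|_2\ge c''\hbar^{1/4}$. It remains to normalize $w$.
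\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis}, Vol. 1, Amer. Math. Soc., 2000.

\bibitem{CLLP1} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, \emph{Long time average of mean field games}, Netw. Heterog. Media 7 (2012), 279--301.

\bibitem{CLLP2} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, \emph{Long time average of mean field games with a nonlocal coupling}, SIAM J. Control Optim. 51 (2013), 3558--3591.

\bibitem{CaMa} P. Cardaliaguet and M. Masoero, \emph{Weak KAM theory for potential MFG}, J. Differential Equations 268 (2020), 3255--3298.

\bibitem{CaPo} P. Cardaliaguet and A. Porretta, \emph{Long time behavior of the master equation in mean field game theory}, Anal. PDE 12 (2019), 1397--1453.

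\bibitem{CCDE} A. Cecchin, G. Conforti, A. Durmus and K. Eichinger, \emph{The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}, arXiv preprint, 2024.

\bibitem{Ci} M. Cirant, \emph{On the existence of oscillating solutions in non-monotone mean-field games}, J. Differential Equations 266 (2019), 8067--8093.

\bibitem{CiDB} M. Cirant and N. De Bernardi, \emph{The local turnpike property in mean field control and games with quadratic Hamiltonian}, arXiv:2511.18923.

\bibitem{CiMe} M. Cirant and A. R. M\'esz\'aros, \emph{Long time behavior and stabilization for displacement monotone mean field games}, arXiv preprint, 2024.

\bibitem{CiNu} M. Cirant and L. Nurbekyan, \emph{The variational structure and time-periodic solutions for mean-field games systems}, Minimax Theory Appl. 3 (2018), 227--260.

\bibitem{CiPo} M. Cirant and A. Porretta, \emph{Long time behaviour and turnpike solutions in mildly non-monotone mean field games}, ESAIM Control Optim. Calc. Var. 27 (2021); arXiv:2101.09965.

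\bibitem{Da} E. B. Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. 200 (1999), 35--41.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013), 199--226.

\bibitem{FST} C. Foias, G. R. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.

\bibitem{Gu} O. Gu\'eant, \emph{Mean field games equations with quadratic Hamiltonian: a specific approach}, Math. Models Methods Appl. Sci. 22 (2012).

\bibitem{Ho} F. H\"ofer, \emph{Convergence of potential mean-field games via Lyapunov methods}, arXiv:2604.17639.

\bibitem{HMC} M. Huang, R. Malham\'e and P. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--252.

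\bibitem{Ka} S. Karuturi, \emph{Phase transitions in turnpike theory for mean-field games}, arXiv:2605.20213.

\bibitem{KZ} A. Kostianko and S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions}, Commun. Pure Appl. Anal. 17 (2018); arXiv:1702.08559.

\bibitem{Ku} I. Kukavica, \emph{Inertial manifolds for second-order parabolic equations in one space dimension}, arXiv:2611.39185.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{MPS} J. Mallet-Paret and G. R. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.

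\bibitem{MPSS} J. Mallet-Paret, G. R. Sell and Z. Shao, \emph{Obstructions to the existence of normally hyperbolic inertial manifolds}, Indiana Univ. Math. J. 42 (1993), 1027--1055.

\bibitem{Ma} M. Masoero, \emph{On the long time convergence of potential MFG}, NoDEA Nonlinear Differential Equations Appl. 26 (2019), 15.

\bibitem{Mi} A. Mielke, \emph{Essential manifolds for an elliptic problem in an infinite strip}, J. Differential Equations 110 (1994), 322--355.

\bibitem{MZ} A. Mielke and S. Zelik, \emph{Infinite-dimensional trajectory attractors of elliptic boundary-value problems in cylindrical domains}, Russian Math. Surveys 57 (2002), 753--784.

\bibitem{Mik} M. Miklav\v{c}i\v{c}, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991), 437--456.

\bibitem{Po} A. Porretta, \emph{On the turnpike property for mean field games}, Minimax Theory Appl. 3 (2018), 285--312.

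\bibitem{Vu} J. Vukadinovi\'c, \emph{Global dissipativity and inertial manifolds for diffusive Burgers equations with low-wavenumber instability}, Discrete Contin. Dyn. Syst. 29 (2011), 327--341.

\end{thebibliography}
\end{document}
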